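\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\ST}{S\tilde T_G(F)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}

\begin{document}
\title{Decorated Super-Teichm\"uller Spaces for Superconformal Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Penner and Zeitlin gave coordinates, Ptolemy transformations and an invariant two-form on the decorated super-Teichm\"uller space of a punctured surface for the supergroup $OSp(1|2)$. We obtain all three for a class of supergroups that contains $OSp(N|2n)$ for every $N$ and $n$, its unitary and quaternionic analogues, and real forms of $D(2,1;\alpha)$, $G(3)$ and $F(4)$. The formulas are the same for all these groups. They come from a single identity of $3\times3$ matrices, which is transported to the supergroup through the twisted affine algebra $A_2^{(2)}$. The two-form is identified with the Goldman form, and its radical is computed. In particular we obtain the $\mathcal N=2$ Weil--Petersson form, whose construction was left open by Ip, Penner and Zeitlin.
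\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $F=F_g^s$ be a connected oriented surface of genus $g$ with $s\ge1$ punctures, where $2g-2+s>0$. Write $\pi_1$ for its fundamental group and $MC(F)$ for its mapping class group. An ideal triangulation $\Delta$ of $F$ has $6g-6+3s$ arcs, and its set $\cT$ of triangles has $4g-4+2s$ elements. The $\lambda$-lengths of the arcs are global coordinates on the decorated Teichm\"uller space \cite{P,Pbook}.

Penner and Zeitlin \cite{PZ} replaced $PSL(2,\R)$ by $OSp(1|2)$. Their main theorem gives coordinates, with one additional odd $\mu$-invariant for each triangle, the transformation of these coordinates under flips, and a flip-invariant two-form. Ip, Penner and Zeitlin \cite{IPZ} found the coordinates and flips for $\mathcal N=2$ supersymmetry and left the two-form for later work. We know of no treatment of $\mathcal N\ge3$, or of a supergroup with nontrivial odd part in which $SL(2,\R)$ is replaced by a group of higher rank. This paper proves all three parts of the theorem in that generality.

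Let $G$ be a real Lie supergroup with Lie superalgebra $\g$. Fix a nontrivial homomorphism of $SL(2,\R)$ to the body of $G$. Denote by $E,H,E^-$ the images of the standard basis of $\mathfrak{sl}_2$, by $w$ the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and put $z=w^2$. Let $\g_j$ be the $j$-eigenspace of $\ad H$. Let $L$ and $K$ be the centralizers, in the body of $G$, of $H$ and of $SL(2,\R)$. A dot denotes the adjoint action. We call $G$ \emph{admissible} if:
\begin{itemize}
\item[(A1)] $\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2$, and $\g_j$ has the parity of $j$;
\item[(A2)] the orbit $\Omega=L\cdot E\subset\g_2$ is convex, and $(Y,k)\mapsto\exp(Y)k$ is a diffeomorphism $[E^-,\g_2]\times K\to L$;
\item[(A3)] $\g$ has a $G$-invariant nondegenerate even supersymmetric form $(\,,\,)$.
\end{itemize}
We put $L_+=\exp[E^-,\g_2]$, $U=\exp(\g_1\oplus\g_2)$ and $l^*=w^{-1}l^{-1}w$ for $l\in L$.

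Appendix I checks that $OSp(N|2n)$, $U(n,n|N)$ and $OSp(4n^*|2N)$ are admissible, for all $n\geq1$, $N\geq0$ and every signature. These include the superconformal groups $OSp(N|4)$, $U(2,2|N)$ and $OSp(8^*|2N)$ of dimensions three, four and six. Suitable real forms of $D(2,1;\alpha)$, $G(3)$ and $F(4)$ are admissible as well.

The \emph{light cone} is the orbit $\cC=G\cdot E$. A \emph{frame} over the point $g\cdot E$ is the coset $gU$, and the frames over one point form a $K$-torsor. Two frames in general position have a \emph{$\lambda$-length} in $L$, and certain triples are \emph{positive}; both notions are defined in Section \ref{sec:cone}. Let $\Pi$ be the cyclically ordered set of ideal vertices of the lift $\tilde\Delta$ of $\Delta$ to the universal cover. It does not depend on $\Delta$. The \emph{decorated super-Teichm\"uller space} $\ST$ is the space of $G$-orbits of pairs $(\rho,\ell)$, where $\rho:\pi_1\to G$ is a representation and $\ell:\Pi\to\cC$ is a $\rho$-equivariant map that sends counterclockwise triples to positive triples.

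For $\theta\in\g_1$ and a power series $\phi(x)$ with $\phi(0)=1$, put
\[
T=-\tfrac16\ad[\theta,[E^-,\theta]],\qquad
\Phi_\theta(\phi)=\exp\Big(-\tfrac12\Big[\Big(\tfrac{\log\phi}{x}\Big)(T)\,\theta,\ [E^-,\theta]\Big]\Big)\in L .
\]
All series terminate, because $\theta$ has odd coefficients. We need two of these elements:
\[
\nu(\theta)=\Phi_\theta\big((1+x)^{-2/3}(1-x)^{-1/3}\big),\qquad \delta(\theta)=\Phi_\theta(1-x).
\]
The first result puts every positive triple in a cyclically symmetric position.

\medskip
\noindent{\bf Theorem A.} {\it Let $G$ be admissible. The element $R_\theta=\exp(E+\theta)\,w\,\nu(\theta)$ satisfies $R_\theta^3=1$. A triple of frames is positive if and only if it has the form
\[
A_i=g\,R_\theta^{\,i-1}\,l_i\,U\qquad(i=1,2,3),
\]
with $g\in G$, $\theta\in\g_1$ and $l_i\in L$. These elements are unique up to $(g,\theta,l_i)\mapsto(gk^{-1},k\cdot\theta,kl_i)$ with $k\in K$. The $\lambda$-lengths are $\lambda_{i,i+1}=l_i^*\,\nu(\theta)\,l_{i+1}$.}
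\medskip

We call $g$ a \emph{standard position} of the triple, $\theta$ its \emph{$\mu$-invariant}, and $(\theta;l_1,l_2,l_3)$ its \emph{standard data}. For $G$-valued functions put $\langle g|h\rangle=(g^{-1}dg\wedge dh\,h^{-1})$ and $\langle g|h|k\rangle=\langle g|h\rangle+\langle gh|k\rangle$.

\medskip
\noindent{\bf Omnibus Theorem B.} {\it Let $G$ be admissible, and let $\Delta$ be any ideal triangulation of $F$, with a marked corner in each triangle.

\smallskip
{\rm i)} One $\lambda$-length in $L$ for each arc and one $\mu$-invariant in $\g_1$ for each triangle give global real-analytic coordinates, natural for $MC(F)$:
\[
\ST\;\cong\;\big(L^{6g-6+3s}\times\g_1^{4g-4+2s}\big)/K^{\cT}\;\cong\;\big(\Omega^{6g-6+3s}\times K^{2g+s-1}\times\g_1^{4g-4+2s}\big)/K .
\]
The connected components correspond to $\mathrm{Hom}(\pi_1,\pi_0K)/\pi_0K$.

\smallskip
{\rm ii)} Let the triangles $123$ and $134$ of a quadrilateral have standard data $(\theta;l_1,l_2,l_3)$ and $(\sigma;l_1',l_3',l_4')$. Put $\xi=l_1^{-1}\cdot\theta$ and $\xi'=l_1'^{-1}\cdot\sigma$, and define $m\in L_+$ by
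\[
m^{-1}\cdot E=l_1^{-1}\cdot E+l_1'^{-1}\cdot E+\tfrac12[\xi',\xi].
\]
After the flip, the $\mu$-invariant of $124$ and the new $\lambda$-length are given by the \emph{super Ptolemy transformation}
\[
\mu=m\cdot(\xi+\xi'),\qquad \lambda_{24}=\lambda_{12}^*\,m^{-1}\,\delta(\mu)\,m^{-1}\,\lambda_{41}^* .
\]
The triangle $342$ is obtained by exchanging $1\leftrightarrow3$ and $2\leftrightarrow4$.

\smallskip
{\rm iii)} Fix the conjugacy classes of the $K$-holonomies about the punctures, and use frames in which these holonomies are constant. The even two-form
\[
\omega=\sum_{t\in\cT}\Big(\langle R_\theta|R_\theta\rangle-\sum_{i=1}^3\langle l_i^*|\nu(\theta)|l_{i+1}\rangle\Big)
\]
is closed, independent of these frames, and invariant under super Ptolemy transformations. It is twice the Goldman form, and its radical consists exactly of the infinitesimal changes of decoration.}
\medskip

For $OSp(1|2)$ we have $L=\R^\times$ and $K=\{\pm1\}$. The signs of the $\lambda$-lengths are then the edge orientations of \cite{PZ}, the group $K^\cT$ acts by fatgraph reflections, and the holonomy condition in iii) only selects a union of components. Thus Theorem B contains the main theorem of \cite{PZ}.

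Appendix II writes the formulas out. For $OSp(N|2)$, where $\theta$ is a column of $N$ odd variables, the flip reads
\[
ef=ac+bd+\sqrt{abcd}\;\sigma^\dagger\theta,\qquad \mu=\frac{\sqrt{bd}\,\theta+\sqrt{ac}\,\sigma}{\sqrt{ef}},\qquad \mu'=\frac{\sqrt{ac}\,\theta-\sqrt{bd}\,\sigma}{\sqrt{ef}},
\]
and the two-form is \eqref{eq:formN}. For the other groups with $\dim\g_2=1$, a quartic invariant of $\theta$ enters the Ptolemy relation \eqref{eq:rankone}.

\section*{Earlier cases and the method}

The plan of the argument is that of \cite{P,PZ,IPZ}: classify pairs and triples in the light cone, compute one quadrilateral, and build $\ell$ triangle by triangle. For the groups of \cite{PZ,IPZ} our space is the one studied there, in the formulation of \cite[Definition 2.3]{IPZ2}. Indeed, positivity is a condition on bodies, and by \cite{P} an equivariant positive map to the classical light cone is the same as a decorated hyperbolic structure.

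Several ideas come from the purely even theory. Frames are the decorated flags of Fock and Goncharov \cite{FG}. Matrix-valued $\lambda$-lengths for $Sp(2n,\R)$ are due to Alessandrini, Guichard, Rogozinnikov and Wienhard \cite{AGRW}, who realized in this way the noncommutative Ptolemy relation of Berenstein and Retakh \cite{BR}; see \cite{W} for a survey. Goncharov and Kontsevich \cite{GK} constructed a two-form for noncommutative local systems. Marked corners go back to Kashaev \cite{Ka}. For $\mathcal N=1$, the additive behaviour of rescaled $\mu$-invariants at a corner was used by Musiker, Ovenhouse and Zhang \cite{MOZ}. Our treatment of the two-form rests on \v Severa's holonomy formula \cite{S}, which extends \cite{AMM}, and on the cohomological description of the symplectic form in \cite{Go,GHJW}.

The difficulty for general $G$ is the triangle. In \cite{PZ,IPZ} each triangle has one or two odd variables, and one can multiply supermatrices by hand. In general $\theta$ has nonzero brackets of high order, and for the exceptional groups there is no convenient matrix model. The new observation is that (A1) forces $E^-$ and $\theta$ to satisfy the Serre relations of $A_2^{(2)}$. A calculation involving only one $\mu$-invariant can therefore be done in $3\times3$ matrices, for all $G$ at once. The order-three symmetry found in this way separates the three corners of a triangle, and the flip reduces to the group law of $U$.

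We do not treat the convex hull cell decomposition, which is also absent from \cite{PZ}. As in \cite{PZ,IPZ}, we do not impose the additional constraints at Ramond punctures studied in \cite{IPZ2}.

\section{The light cone and $\lambda$-lengths}\label{sec:cone}

Fix a real Grassmann algebra $S$ with a finite, even number of generators. From now on $G$, $L$, $K$, $\Omega$, $\g_j$ and so on denote the sets of $S$-points. Then $G$ is an ordinary Lie group and $\g$ is an ordinary Lie algebra, with a symmetric invariant form taking values in the even part of $S$. Elements of $\g_{\pm1}$ have odd coefficients, and $\Omega$ consists of the elements of $\g_2$ whose body lies in the real orbit. Differential forms are ordinary forms with values in $S$. All our maps are real-analytic and natural in $S$, so they are morphisms of supermanifolds.

Put $P=LU$, $U^-=w^{-1}Uw$, $\fu=\g_1\oplus\g_2$ and $\fp=\g_0\oplus\fu$. The group $U$ acts simply transitively on $H+\fu$, and $U^-$ acts simply transitively on $H+\g_{-1}+\g_{-2}$. Hence $L\cap U=1$ and $P\cap U^-=1$.

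\begin{Lem}\label{lem:polar}
{\rm (a)} The element $z\in K$ is central in $L$. The map $l\mapsto l^*$ is an anti-involution of $L$, equal to the inverse on $K$ and to the identity on $L_+$.

{\rm (b)} We have $L_+=\{ll^*:l\in L\}$. This set is stable under inversion and under $y\mapsto l^*yl$, and each of its elements has a unique square root in it. Moreover $ll^*=l'l'^*$ if and only if $l'\in lK$.

{\rm (c)} The stabilizer of $E$ in $G$ is $KU$. The set $\Omega$ is open and closed under addition, and $y\mapsto y\cdot E$ is an analytic isomorphism $L_+\to\Omega$.
\end{Lem}

\begin{proof}
The element $z$ commutes with $K$ and acts trivially on $\g_0$, so it is central in $L=L_+K$. The space $[E^-,\g_2]$ consists of zero weight vectors of three-dimensional $\mathfrak{sl}_2$-modules, so $w$ acts on it by $-1$. This gives (a). If $l=yk$ with $y\in L_+$ and $k\in K$, then $ll^*=y^2$, and (b) follows from (A2).

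An element of $L$ that fixes $E$ also fixes $E^-$, since two members of an $\mathfrak{sl}_2$-triple determine the third. It therefore lies in $K$. If $g\in G$ fixes $E$, then $g\cdot H-H$ lies in both the kernel and the image of $\ad E$, hence in $\fu$. So $g\in UL$, and thus $g\in UK$. Finally, $\Omega$ is open because $[\g_0,E]=\g_2$, it is isomorphic to $L/K\cong L_+$, and it is a convex set stable under the dilations $\exp(tH)$.
\end{proof}

Thus $\cC=G/KU$. The group $L$ acts on frames on the right, and the frames over a point of $\cC$ form one $K$-orbit. Frames $A=gU$ and $B=g'U$ are \emph{transverse} if $g^{-1}g'$ lies in the open set $UwLU$.

\begin{Lem}\label{lem:pairs}
For transverse frames $A,B$ there are unique $g_{AB}\in G$ and $\lambda(A,B)\in L$ with
\[
A=g_{AB}U,\qquad B=g_{AB}\,w\,\lambda(A,B)\,U.
\]
In particular $G$ acts simply transitively on the pairs with a given \emph{$\lambda$-length} $\lambda(A,B)$. For $l,l'\in L$ we have
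\begin{align*}
\lambda(Al,Bl')&=l^*\lambda(A,B)\,l', & g_{Al,Bl'}&=g_{AB}\,l,\\
\lambda(B,A)&=z\,\lambda(A,B)^*, & g_{BA}&=g_{AB}\,w\,\lambda(A,B).
\end{align*}
\end{Lem}

\begin{proof}
Existence is the definition of transversality. If $uw\lambda U=u'w\lambda'U$ with $u,u'\in U$, then $w^{-1}u'^{-1}uw\in U^-\cap P=1$, and so $u=u'$ and $\lambda=\lambda'$. The formulas follow from uniqueness, using $l^{-1}w=wl^*$ and $(w\lambda)^{-1}=wz\lambda^*$.
\end{proof}

If $A$ is transverse to $B$ and to $C$, define the \emph{corner element}
\[
u(A;B,C)=g_{AC}^{-1}\,g_{AB}\in U .
\]
It does not change when $B$ or $C$ is multiplied by an element of $L$, and $u(Al;B,C)=l^{-1}u(A;B,C)l$. Directly from the definition,
\begin{equation}\label{eq:add}
u(A;B,D)=u(A;C,D)\,u(A;B,C).
\end{equation}
The triple $(A,B,C)$ is \emph{positive} if $A$ is transverse to $B$ and $C$ and $u(A;B,C)=\exp(X+\xi)$ with $X\in\Omega$ and $\xi\in\g_1$. This condition is unchanged by the action of $L$ on each frame. In particular it makes sense for triples in $\cC$.

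\section{The prime transformation}

Fix $\theta\in\g_1$. Let $e_{ij}$ be the $3\times3$ matrix units and $\tau$ an indeterminate. In $\mathfrak{sl}_3(\R[\tau])$ consider
\[
\mathsf E=e_{13},\qquad \mathsf H=e_{11}-e_{33},\qquad \mathsf E^-=e_{31},\qquad \vartheta=\tau(e_{12}+e_{23}).
\]
Let $\mathfrak q$ be the real Lie algebra they generate. It is graded by the degree in $\tau$, and its part of degree zero is $\mathfrak{sl}_2$. Fix an integer $M$ larger than the number of generators of $S$, and let $\mathfrak q_+$ be the part of positive degree, taken modulo $\tau^M$. Then $Q=SL(2,\R)\ltimes\exp\mathfrak q_+$ is a subgroup of $SL(3,\R[\tau]/\tau^M)$.

\begin{Prop}\label{prop:transfer}
There is a homomorphism $Q\to G$ that extends the given map on $SL(2,\R)$ and whose differential sends $\vartheta$ to $\theta$.
\end{Prop}

\begin{proof}
We use two facts about the Kac--Moody algebra of type $A_2^{(2)}$. First, its positive nilpotent subalgebra is isomorphic to the subalgebra of $\mathfrak{sl}_3[t]$ generated by $a=te_{31}$ and $b=e_{12}+e_{23}$ \cite[Theorem 8.3]{Kac}. Second, by the theorem of Gabber and Kac, \cite{GaK} and \cite[Theorem 9.11]{Kac}, the relations
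\begin{equation}\label{eq:serre}
(\ad a)^2b=0,\qquad(\ad b)^5a=0
\end{equation}
are defining relations for this subalgebra. The generators and relations have rational coefficients, so the same holds over $\R$.

Let $\mathfrak n\subset\mathfrak q$ be generated by $\mathsf E^-$ and $\vartheta$. A bracket with $i$ entries $a$ and $j$ entries $b$ equals $t^iY$, where $Y$ is a constant matrix of $\mathsf H$-weight $j-2i$. The corresponding bracket of $\mathsf E^-$ and $\vartheta$ equals $\tau^jY$. In both algebras the exponent and the weight determine $(i,j)$. Hence $t^iY\mapsto\tau^jY$ is an isomorphism onto $\mathfrak n$, and \eqref{eq:serre} is a presentation of $\mathfrak n$.

In $\g$ we have $(\ad E^-)^2\theta\in\g_{-3}=0$ and $(\ad\theta)^5E^-\in\g_3=0$. So there is a homomorphism $\psi:\mathfrak n\to\g$ with $\psi(\mathsf E^-)=E^-$ and $\psi(\vartheta)=\theta$. It preserves weights, and so extends to $\R\mathsf H\oplus\mathfrak n$. The relations $[\mathsf E,\vartheta]=0$ and $[\mathsf E,\mathsf E^-]=\mathsf H$ also hold for $E,\theta,E^-,H$. By induction on the length of a bracket $Y\in\mathfrak n$, we get $[\mathsf E,Y]\in\R\mathsf H\oplus\mathfrak n$ and $\psi[\mathsf E,Y]=[E,\psi Y]$. Thus $\psi$ extends to $\mathfrak q=\R\mathsf E\oplus\R\mathsf H\oplus\mathfrak n$.

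Any bracket with at least $M$ entries $\theta$ vanishes, so $\psi$ is defined modulo $\tau^M$. It integrates on the simply connected nilpotent group $\exp\mathfrak q_+$. The result is equivariant for the connected group $SL(2,\R)$, and hence extends to $Q$.
\end{proof}

\begin{Lem}\label{lem:diag}
Put $x=\tau^2/2$. The element $\Phi_\theta(\phi)$ is the image of
\[
\diag\big(\phi(x),\ \phi(-x)/\phi(x),\ 1/\phi(-x)\big)\in Q.
\]
Consequently $\Phi_\theta$ is multiplicative in $\phi$, and $\Phi_\theta(\phi(x))^*=\Phi_\theta(\phi(-x))$.
\end{Lem}

\begin{proof}
We have $[\mathsf E^-,\vartheta]=\tau(e_{32}-e_{21})$ and $[\vartheta,[\mathsf E^-,\vartheta]]=\tau^2\diag(-1,2,-1)$. So the operator $T$, formed with $\vartheta$, multiplies $e_{12}$ by $x$ and $e_{23}$ by $-x$. For any power series $f$ this gives
\[
-\tfrac12\big[f(T)\vartheta,[\mathsf E^-,\vartheta]\big]=x\,\diag\big(f(x),\,-f(x)-f(-x),\,f(-x)\big).
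\]
Take $f=x^{-1}\log\phi$ and exponentiate. The last assertion holds because conjugation by $w$ exchanges the first and third diagonal entries.
\end{proof}

\begin{Thm}\label{thm:prime}
We have $R_\theta^3=1$ and $\nu(\theta)^*\,\delta(\theta)\,\nu(\theta)^*=\nu(\theta)$.
\end{Thm}

\begin{proof}
By Lemma \ref{lem:diag}, $\nu(\theta)$ is the image of $\diag(\nu_1,\nu_2,\nu_3)$, where
\[
\nu_2=\Big(\frac{1+x}{1-x}\Big)^{1/3},\qquad \nu_1=\frac{\nu_2}{1+x},\qquad \nu_3=(1-x)\nu_2 .
\]
So $R_\theta$ is the image of
\[
\begin{pmatrix}1&\tau&1+x\\0&1&\tau\\0&0&1\end{pmatrix}
\begin{pmatrix}0&0&\nu_3\\0&\nu_2&0\\-\nu_1&0&0\end{pmatrix}
=\begin{pmatrix}-(1+x)\nu_1&\tau\nu_2&\nu_3\\-\tau\nu_1&\nu_2&0\\-\nu_1&0&0\end{pmatrix}.
\]
This matrix has determinant $1$ and trace $\nu_2-(1+x)\nu_1=0$. The sum of its principal $2\times2$ minors is $\nu_1(\nu_3-(1-x)\nu_2)=0$. Its cube is therefore $1$, by the Cayley--Hamilton theorem. The second identity follows from Lemma \ref{lem:diag}, because $\phi=(1+x)^{-2/3}(1-x)^{-1/3}$ satisfies $(1-x)\phi(-x)^2=\phi(x)$.
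\end{proof}

Following \cite{PZ}, we call $R_\theta$ the \emph{prime transformation}. By construction $R_{k\cdot\theta}=kR_\theta k^{-1}$ for $k\in K$.

\section{Orbits of positive triples}

For a triple of frames we abbreviate $\lambda_{ij}=\lambda(A_i,A_j)$ and $g_{ij}=g_{A_iA_j}$, with indices taken modulo $3$.

\begin{proof}[Proof of Theorem A]
Write $R=R_\theta$ and $\nu=\nu(\theta)$. The identity $R^3=1$ is Theorem \ref{thm:prime}. It gives
\[
RU=\exp(E+\theta)\,w\nu\,U,\qquad R^2U=R^{-1}U=wz\nu^*\,U.
\]
Suppose that $A_i=gR^{i-1}l_iU$. By Lemma \ref{lem:pairs}, $g_{12}=g\exp(E+\theta)l_1$ and $g_{13}=gl_1$, and
\begin{equation}\label{eq:corner}
\lambda_{12}=l_1^*\nu l_2,\qquad u(A_1;A_2,A_3)=l_1^{-1}\exp(E+\theta)\,l_1 .
\end{equation}
So the triple is positive. Since $R^3=1$, the triple $(A_2,A_3,A_1)$ has the same form, with position $gR$ and data $(\theta;l_2,l_3,l_1)$. Hence \eqref{eq:corner} holds after any cyclic permutation of the indices.

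Conversely, let $u(A_1;A_2,A_3)=\exp(X+\xi)$ with $X\in\Omega$. Choose $l_1\in L$ with $l_1\cdot X=E$, and put $\theta=l_1\cdot\xi$ and $g=g_{13}l_1^{-1}$. Then $A_1=gl_1U$ and $g_{12}=g\exp(E+\theta)l_1$. It follows that $A_2=gRl_2U$ and $A_3=gR^2l_3U$ for unique $l_2,l_3\in L$. By \eqref{eq:corner} and $g_{13}=gl_1$, every presentation of the triple arises in this way. The only choice was that of $l_1$, which is unique up to left multiplication by $K$.
\end{proof}

\begin{Cor}\label{cor:triangle}
Positivity and the $\mu$-invariant are unchanged by cyclic permutation. The members of a positive triple are pairwise transverse, and
\begin{equation}\label{eq:triangle}
\lambda_{23}=\lambda_{12}^*\;l_1^{-1}\,\delta(\theta)\,(l_1^*)^{-1}\;\lambda_{31}^* .
\end{equation}
\end{Cor}

\begin{proof}
The first assertions were shown above. The right side of \eqref{eq:triangle} equals $l_2^*\nu^*\delta(\theta)\nu^*l_3$, which is $l_2^*\nu l_3$ by Theorem \ref{thm:prime}.
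\end{proof}

A positive triple in $\cC$, together with a standard position, determines $\theta$ and three cosets $l_iK$. We now trade these cosets for three invariants attached to the sides. Call $(l_1,l_2,l_3)$, and the corresponding frames, \emph{normalized} if $l_1$, $\lambda_{12}$ and $\lambda_{31}$ lie in $L_+$.

\begin{Lem}\label{lem:normal}
Fix $\theta$. Every triple of cosets $l_iK$ has unique normalized representatives. The formulas
\[
a_i=(\lambda_{i,i+1}\,\lambda_{i,i+1}^*)^{1/2}\qquad(i=1,2,3)
\]
define a bijection from normalized triples onto $L_+^3$. This map and its inverse are analytic in all variables, including $\theta$.
\end{Lem}

\begin{proof}
Each left or right coset of $K$ in $L$ meets $L_+$ exactly once. This fixes first $l_1$, and then $l_2$ and $l_3$. Normalized triples are thus freely parametrized by $l_1$, $a_1=\lambda_{12}$ and $a_3=\lambda_{31}$ in $L_+$. By \eqref{eq:triangle}, $\lambda_{23}=a_1l_1^{-1}\delta(\theta)l_1^{-1}a_3$.

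Consider the morphism $(l_1,a_1,a_3,\theta)\mapsto(a_1,a_2,a_3,\theta)$ from the supermanifold $L_+^3\times\g_1$ to itself. At $\theta=0$, with $y=l_1^{-2}$, we have $a_2^2=a_1ya_3^2ya_1$. Equivalently,
\[
(a_3\,y\,a_3)^2=a_3a_1^{-1}a_2^2\,a_1^{-1}a_3 .
\]
By Lemma \ref{lem:polar}(b) this equation has a unique solution $y\in L_+$, which depends analytically on the $a_i$. So the morphism is an analytic diffeomorphism on bodies, and it is the identity on the odd coordinates. By the inverse function theorem for supermanifolds it is an isomorphism.
\end{proof}

\section{Basic calculation and Ptolemy transformations}

\begin{Thm}\label{thm:ptolemy}
Let $(A_1,A_2,A_3)$ and $(A_1,A_3,A_4)$ be positive, with standard data $(\theta;l_1,l_2,l_3)$ and $(\sigma;l_1',l_3',l_4')$. Then $(A_1,A_2,A_4)$ and $(A_3,A_4,A_2)$ are positive. With $m$ and $\mu$ as in Theorem {\rm B ii)}, the first of these has standard data
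\[
\big(\mu;\ \ m,\ \ \nu(\mu)^{-1}m^{-1}\lambda_{12},\ \ (\nu(\mu)^*)^{-1}m^{-1}\lambda_{41}^*\big),
\]
and $\lambda_{24}=\lambda_{12}^*m^{-1}\delta(\mu)m^{-1}\lambda_{41}^*$. The data of the second are obtained by exchanging $1\leftrightarrow3$ and $2\leftrightarrow4$.
\end{Thm}

\begin{proof}
The group $U$ is nilpotent of class at most two. So \eqref{eq:add} and \eqref{eq:corner} give
\[
u(A_1;A_2,A_4)=\exp(l_1'^{-1}\cdot E+\xi')\,\exp(l_1^{-1}\cdot E+\xi)=\exp(X+\xi+\xi'),
\]
where $X=l_1^{-1}\cdot E+l_1'^{-1}\cdot E+\frac12[\xi',\xi]$. The bracket has zero body and $\Omega+\Omega\subset\Omega$, so $X\in\Omega$. Hence the triple is positive, and $m$ exists by Lemma \ref{lem:polar}(c).

By the proof of Theorem A, there are standard data whose first two entries are $\mu$ and $m$. The other two entries are found from $\lambda_{12}$ and $\lambda_{41}$ by \eqref{eq:corner}. The formula for $\lambda_{24}$ is \eqref{eq:triangle}. By Corollary \ref{cor:triangle}, the same argument applies to the triples $(A_3,A_4,A_1)$ and $(A_3,A_1,A_2)$.
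\end{proof}

\begin{Cor}\label{cor:positive}
If $\ell:\Pi\to\cC$ is positive on each triangle of $\tilde\Delta$, then it is positive on every counterclockwise triple.
\end{Cor}

\begin{proof}
Any three points of $\Pi$ are vertices of a finite polygon made of triangles of $\tilde\Delta$. They span a triangle in some triangulation of that polygon. This triangulation is reached from the given one by flips, and flips preserve positivity by Theorem \ref{thm:ptolemy}.
\end{proof}

\section{Coordinates on decorated super-Teichm\"uller space}

For an oriented arc $e$, let $\bar e$ be its reverse and $t(e)$ the triangle on its left. Define
\[
C(\Delta)=\big\{\big((\lambda_e),(\theta_t)\big):\ \lambda_e\in L,\ \ \lambda_{\bar e}=z\lambda_e^*,\ \ \theta_t\in\g_1\big\}\cong L^{6g-6+3s}\times\g_1^{4g-4+2s},
\]
where $e$ runs over the oriented arcs of $\Delta$ and $t$ over $\cT$. The group $K^\cT$ acts by
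\begin{equation}\label{eq:gauge}
\lambda_e\mapsto k_{t(e)}\,\lambda_e\,k_{t(\bar e)}^{-1},\qquad\theta_t\mapsto k_t\cdot\theta_t .
\end{equation}

Number the vertices of each triangle of $\tilde\Delta$ counterclockwise, starting from the marked corner. Given $(\rho,\ell)$, choose a standard position $g_t$ for each triangle $t$ of $\tilde\Delta$, in such a way that $g_{\gamma t}=\rho(\gamma)g_t$. This is possible because $\pi_1$ acts freely on the triangles. The choice determines $\theta_t$ and, by Lemma \ref{lem:normal}, a normalized frame $A^t_p$ over $\ell(p)$ at each vertex $p$ of $t$. For an arc $e$ from $p$ to $q$, put
\begin{equation}\label{eq:coord}
\lambda_e=\lambda\big(A_p^{t(e)},A_q^{t(\bar e)}\big).
\end{equation}
These quantities are $\pi_1$-invariant, and by Lemma \ref{lem:pairs} they define a point of $C(\Delta)$.

\begin{Thm}\label{thm:coord}
This construction is a bijection $\ST\to C(\Delta)/K^\cT$. It identifies the stabilizer of $(\rho,\ell)$ in $G$ with the stabilizer of its coordinates in $K^\cT$.
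\end{Thm}

\begin{proof}
The equivariant choices of positions form a $K^\cT$-torsor. Replacing $g_t$ by $g_tk_t^{-1}$ replaces $\theta_t$ by $k_t\cdot\theta_t$. It conjugates the normalized $l_i$ by $k_t$, and so replaces $A^t_p$ by $A^t_pk_t^{-1}$. This is the action \eqref{eq:gauge}. It therefore suffices to show that the triples $(\rho,\ell,(g_t))$ with prescribed coordinates form a single free $G$-orbit.

Lift a point of $C(\Delta)$ to $\tilde\Delta$. Let $e_1,e_2,e_3$ be the sides of $t$, with $e_i$ running from the vertex $i$ to the vertex $i+1$. Two frames over the same point differ by an element of $K$. So \eqref{eq:coord} forces the invariant $a_i$ of $t$ to be $(\lambda_{e_i}\lambda_{e_i}^*)^{1/2}$. By Lemma \ref{lem:normal}, these invariants and $\theta_t$ determine the normalized data $l_i^t$. Hence the frames of $t$ must be
\[
g_t\,R_{\theta_t}^{\,i-1}\,l_i^t\,U\qquad(i=1,2,3),
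\]
and only the elements $g_t\in G$ remain unknown.

Let $e$ run from $p$ to $q$, and put $t=t(e)$ and $t'=t(\bar e)$. By Lemma \ref{lem:polar}(b) there are unique $k,k'\in K$, independent of $g_t$ and $g_{t'}$, such that
\[
\lambda(A^t_p,A^t_qk)=\lambda_e,\qquad\lambda(A^{t'}_q,A^{t'}_pk')=\lambda_{\bar e}.
\]
The second equation is equivalent to $\lambda(A_p^{t'}k',A_q^{t'})=\lambda_e$. We require that $t$ and $t'$ assign the same points of $\cC$ to $p$ and $q$, and that \eqref{eq:coord} hold. By the uniqueness of $k$ and $k'$, these requirements are equivalent to
\[
(A_p^t,\ A_q^tk)=(A_p^{t'}k',\ A_q^{t'}).
\]
Both pairs have $\lambda$-length $\lambda_e$. By Lemma \ref{lem:pairs}, the equation is therefore equivalent to prescribing the value of $g_t^{-1}g_{t'}$.

The graph dual to $\tilde\Delta$ is a tree. So the solutions $(g_t)$ exist and form one free orbit under left multiplication by $G$. The triangles at a given ideal vertex form a connected subtree, so each solution defines a map $\ell:\Pi\to\cC$. This map is positive by Theorem A and Corollary \ref{cor:positive}. For $\gamma\in\pi_1$, the family $(g_{\gamma t})$ is another solution. Hence $g_{\gamma t}=\rho(\gamma)g_t$ for a unique $\rho(\gamma)\in G$. Uniqueness shows that $\rho$ is a homomorphism, and $\ell$ is $\rho$-equivariant.
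\end{proof}

\begin{proof}[Proof of Theorem B, parts i) and ii)]
Every step above, in both directions, is analytic. Choose an orientation of each arc and write $\lambda_e=a_ek_e$ with $a_e\in L_+\cong\Omega$ and $k_e\in K$. Under \eqref{eq:gauge} the $k_e$ transform as a $K$-connection on the fatgraph dual to $\Delta$. We can make this connection trivial on a maximal tree. There remain $2g+s-1$ elements of $K$ and the diagonal action of $K$. This gives the second description of $\ST$. It also gives the components, since $\Omega$ is connected.

The coordinates are defined intrinsically from $(\rho,\ell)$. So for $\varphi\in MC(F)$, the coordinates of $\varphi(\rho,\ell)$ on $\varphi(\Delta)$ equal those of $(\rho,\ell)$ on $\Delta$. One returns from $\varphi(\Delta)$ to $\Delta$ by flips \cite{Pbook} and changes of marked corner.

A change of marked corner permutes the $l_i$ cyclically, after which one normalizes again. For a flip, the elements $k,k'$ of the preceding proof express the data of the two triangles in common frames. One applies Theorem \ref{thm:ptolemy} and then normalizes. This takes place in the universal cover, so it remains valid when sides of the quadrilateral are identified in $F$.
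\end{proof}

For example, if $G=OSp(N|2n)$ with $N\geq1$, then $K=O(n)\times O(N)$. There are then $4^{2g+s-1}$ components, and each triangle carries $nN$ odd coordinates.

\section{The Ptolemy-invariant two-form}

We recall the group used in \cite[Section 3]{S}. Its elements are pairs $(g,\alpha)$, consisting of a $G$-valued function and a two-form on some manifold, and its product is
\[
(g,\alpha)(h,\beta)=(gh,\ \alpha+\beta+\langle g|h\rangle).
\]
The elements $(1,\alpha)$ are central. Put $\hat g=(g,0)$, so that $\hat g^{-1}=\widehat{g^{-1}}$, and define $\langle g_1|\cdots|g_r\rangle$ to be the second component of $\hat g_1\cdots\hat g_r$. Then
\begin{equation}\label{eq:polygon}
\langle g_1|\cdots|g_r\rangle=\sum_{i<j}(x_i\wedge x_j),\qquad x_i=(g_1\cdots g_{i-1})\cdot(dg_i\,g_i^{-1}).
\end{equation}
If $g_1\cdots g_r=1$, this form is invariant under cyclic permutation. In that case its differential is a constant multiple of $\sum g_i^*\chi$, where $\chi$ is the bi-invariant three-form $([\,\cdot,\cdot\,],\cdot)$ on $G$.

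The symbol $\langle g|h\rangle$ vanishes if $g$ or $h$ is constant. Since $\fu$ is orthogonal to $\fp$, functions $u,u'$ with values in $U$ and $l$ with values in $L$ satisfy
\begin{equation}\label{eq:hats}
\hat u\,\hat u'=\widehat{uu'},\qquad \hat u\,\widehat{wl}=\widehat{uwl},\qquad\hat l^{-1}\hat u\,\hat l=\widehat{l^{-1}ul}.
\end{equation}

For a positive triple $t$ of frames put $n_{ij}=g_{ij}^{-1}g_{ji}=w\lambda_{ij}$ and $u_i=u(A_i;A_{i+1},A_{i-1})$. The product $u_1n_{12}u_2n_{23}u_3n_{31}$ telescopes to $1$. We define
\[
\omega_t=\langle u_1|n_{12}|u_2|n_{23}|u_3|n_{31}\rangle .
\]
This form depends only on the $G$-orbit of the triple, and it is cyclically symmetric.

\begin{Prop}\label{prop:local}
{\rm (a)} In terms of standard data, $\omega_t=\langle R_\theta|R_\theta\rangle-\sum_i\langle l_i^*|\nu(\theta)|l_{i+1}\rangle$.

{\rm (b)} Replace $A_i$ by $A_im_i$, where the $m_i$ are $L$-valued functions. Then $\omega_t$ changes by $-\sum_i\epsilon_{i,i+1}$, where $\epsilon_{ij}=\langle m_i^{-1}|n_{ij}|m_j\rangle=-\epsilon_{ji}$. This change is zero if the $m_i$ are constant.

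{\rm (c)} In the situation of Theorem \ref{thm:ptolemy}, $\omega_{123}+\omega_{134}=\omega_{124}+\omega_{342}$.
\end{Prop}

\begin{proof}
(b) By \eqref{eq:hats}, the new $\hat u_i$ is $\hat m_i^{-1}\hat u_i\hat m_i$. The new $\hat n_{ij}$ is $\hat m_i^{-1}\hat n_{ij}\hat m_j\,(1,-\epsilon_{ij})$. Multiplying around the hexagon gives the formula. Taking inverses gives $\epsilon_{ji}=-\epsilon_{ij}$.

(a) First suppose that all $l_i=1$. By \eqref{eq:corner} and \eqref{eq:hats}, $\hat u_i\hat n_{i,i+1}=\hat R_\theta$. So
\[
\omega_t=\langle R_\theta|R_\theta\rangle+\langle R_\theta^{-1}|R_\theta\rangle=\langle R_\theta|R_\theta\rangle .
\]
Now apply (b) with $m_i=l_i$. Since $w$ is constant and $l_i^{-1}w=wl_i^*$, we have $\langle l_i^{-1}|w\nu|l_{i+1}\rangle=\langle l_i^*|\nu|l_{i+1}\rangle$.

(c) Write $u^i_{jk}=u(A_i;A_j,A_k)$, and consider the central element
\[
\hat u^1_{24}\,\hat n_{12}\,\hat u^2_{31}\,\hat n_{23}\,\hat u^3_{42}\,\hat n_{34}\,\hat u^4_{13}\,\hat n_{41}.
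\]
By \eqref{eq:add} and \eqref{eq:hats}, $\hat u^1_{24}=\hat u^1_{34}\hat u^1_{23}$ and $\hat u^3_{42}=\hat u^3_{12}\hat u^3_{41}$. Also $\hat u^1_{23}\hat n_{12}\hat u^2_{31}\hat n_{23}\hat u^3_{12}=(1,\omega_{123})\,\hat n_{13}$. Substituting, we find that the element equals $(1,\omega_{123}+\omega_{134})$. Being central, it is unchanged by cyclic permutation of its factors. Splitting the corners $2$ and $4$ instead shows that it equals $(1,\omega_{124}+\omega_{342})$.
\end{proof}

Choose a point $p_j\in\Pi$ over each puncture, and a generator $\gamma_j$ of its stabilizer. If $A_j$ is a frame over $\ell(p_j)$, then $\rho(\gamma_j)A_j=A_j\kappa_j$ for some $\kappa_j\in K$. The conjugacy class of $\kappa_j$ is the \emph{$K$-holonomy} about the puncture.

Fix $\kappa=(\kappa_1,\dots,\kappa_s)\in K^s$. Let $\cM_\kappa$ be the space of $G$-orbits of $(\rho,\ell,A_1,\dots,A_s)$ with these values of $\kappa_j$. The product $Z$ of the centralizers of the $\kappa_j$ in $L$ acts on $\cM_\kappa$ by $A_j\mapsto A_jm_j$. This action keeps $\rho$ and changes $\ell$ accordingly; we call it \emph{change of decoration}. The quotient of $\cM_\kappa$ by $Z\cap K^s$ is the locus in $\ST$ with the given $K$-holonomies, and these loci partition $\ST$.

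The space $\cM_\kappa$ may be singular. Tangent vectors are understood in the Zariski sense, and a form is called closed if its pullback to every smooth family is closed.

For $p=\gamma p_j$ put $A_p=\rho(\gamma)A_j$. This frame is well defined up to a power of the constant $\kappa_j$. By Proposition \ref{prop:local}(b), the form $\omega_t$ is then well defined for each $t\in\cT$. We put $\omega=\sum_{t\in\cT}\omega_t$.

\begin{Thm}\label{thm:form}
The form $\omega$ on $\cM_\kappa$ is closed and independent of $\Delta$. It is invariant and horizontal for the action of $Z$.
\end{Thm}

\begin{proof}
The form $\chi$ vanishes on $U$, by weights, and changes sign under inversion. So $d\omega$ is a sum of terms $n_{ij}^*\chi$, and the two sides of each arc contribute opposite terms. Independence of $\Delta$ follows from Proposition \ref{prop:local}(c), because flips connect any two triangulations.

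Now change the frames by an arbitrary $Z$-valued function $(m_j)$. As $m_j$ commutes with $\kappa_j$, every frame $A_p$ over the $j$th puncture is multiplied by $m_j$. For the same reason, the term $\epsilon$ of an oriented arc does not depend on the choice of lift or on the powers of the $\kappa_j$. The terms from the two sides of an arc cancel, so $\omega$ is unchanged. Since the function was arbitrary, $\omega$ is invariant and horizontal.
\end{proof}

It remains to identify $\omega$ and find its radical. Remove small discs about the punctures to obtain a compact surface $\Sigma$. The arcs cut $\Sigma$ into hexagons, with \emph{long} edges along the arcs and \emph{short} edges on $\partial\Sigma$. Each vertex of this decomposition lifts to an oriented arc $(p_j,q)$ of $\tilde\Delta$. Choose one such lift for each vertex, and use $g_{A_{p_j}A_q}$ to trivialize the flat bundle there.

A point of $\cM_\kappa$ is then the same as an assignment of holonomies to the edges, with product $1$ around each hexagon, satisfying the following conditions. The long holonomies lie in $wL$, each short holonomy lies in a prescribed coset $U\kappa_j^r$, and the open condition of positivity holds.

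Let $\g_\rho$ be the adjoint local system. Along $\partial\Sigma$ it has flat subbundles $\fu\subset\fp$. By the description just given, a tangent vector is a cellular $1$-cocycle $x$ with coefficients in $\g_\rho$, whose values lie in $\g_0$ on long edges and in $\fu$ on short edges. Represent $x$ by a closed $\g_\rho$-valued one-form $\alpha_x$ whose restriction to each edge is the value of $x$ times a fixed bump form of integral one.

\begin{Thm}\label{thm:radical}
We have $\omega(x,y)=2\int_\Sigma(\alpha_x\wedge\alpha_y)$, so $\omega$ is twice the Goldman form. At every point of $\cM_\kappa$, the radical of $\omega$ is the tangent space of the $Z$-orbit.
\end{Thm}

\begin{proof}
Trivialize $\g_\rho$ over a hexagon, and let $x_i,y_i$ be the values of the two cocycles on its consecutive sides. Then $\sum x_i=\sum y_i=0$. Writing $\alpha_x=df$ and using Stokes' theorem, we obtain
\[
\int(\alpha_x\wedge\alpha_y)=\sum_{i<j}(x_i,y_j)+\frac12\sum_i(x_i,y_i)=\frac12\sum_{i<j}\big((x_i,y_j)-(y_i,x_j)\big).
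\]
By \eqref{eq:polygon} this is $\frac12\omega_t(x,y)$, which proves the formula.

The tangent space of the orbit lies in the radical by Theorem \ref{thm:form}. For the converse, replace $(\,,\,)$ by its coefficient of top degree in $S$. Because $S$ has an even number of generators, this is a nondegenerate real invariant form on $\g$, and $\fu^\perp=\fp$. Let $x$ be in the radical.

Let $\mathcal B$ be the space of closed $\g_\rho$-valued one-forms whose pullback to $\partial\Sigma$ takes values in $\fu$. Along a long edge, the fibre is the direct sum of $\g_0$ and the two copies of $\fu$ coming from its ends. Hence every $\beta\in\mathcal B$ can be written as $\alpha_y+dh$, where $y$ is a tangent vector and $h$ takes values in $\fu$ on $\partial\Sigma$. By Stokes' theorem and the isotropy of $\fu$, the term $dh$ pairs to zero with $\alpha_x$. So $\int(\alpha_x\wedge\beta)=0$ for all $\beta\in\mathcal B$.

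The space $\mathcal B$ contains all closed forms supported in the interior. By Poincar\'e duality, $\alpha_x=df$ for a global section $f$ of $\g_\rho$. Next, consider the exact sequence
\[
H^1(\Sigma;\g_\rho)\to H^1(\partial\Sigma;\g_\rho)\to H^2(\Sigma,\partial\Sigma;\g_\rho)\cong H^0(\Sigma;\g_\rho)^* .
\]
It shows that a $\fu$-valued one-form $\beta_0$ on $\partial\Sigma$ extends to an element of $\mathcal B$ exactly when $\oint(f_0,\beta_0)=0$ for all flat sections $f_0$. For every such $\beta_0$, Stokes' theorem gives $\oint(f,\beta_0)=0$. The flat sections form a finite-dimensional space, so one of them defines the same functional as $f$ on all $\fu$-valued $\beta_0$. After subtracting it, we may assume that $f$ takes values in $\fu^\perp=\fp$ on $\partial\Sigma$.

On $\partial\Sigma$ the form $df$ takes values in $\fu$, so $f$ defines a flat section of $\fp/\fu$. In our trivializations this section is, on the $j$th boundary circle, a constant $Y_j\in\g_0$ fixed by $\kappa_j$. The change of decoration by $\exp(tY_j)$ has as tangent vector the coboundary $x'$ of the vertex function $Y$ with values $Y_j$. Then $x-x'$ is the coboundary of $f-Y$, whose values at the vertices lie in $\fu$. But $x-x'$ takes values in $\g_0$ on the long edges. The direct sum decomposition above forces $f-Y$ to vanish at both ends of every long edge, that is, at every vertex. Hence $x=x'$.
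\end{proof}

Proposition \ref{prop:local}(a) and Theorems \ref{thm:form} and \ref{thm:radical} prove part iii) of Theorem B.

\appendix
\section*{Appendix I. Admissible groups}

\noindent{\bf The classical series.} Let $\mathbb K$ be $\R$, $\mathbb C$ or $\mathbb H$. Let $\eta$ be a diagonal $N\times N$ matrix with entries $\pm1$. Write $y^*$ for the conjugate transpose, where conjugation acts on $\mathbb K$ only, and put $\xi^\dagger=\xi^*\eta$ for a matrix $\xi$ with $N$ rows. Consider columns $(x,\xi,y)$ with entries in $S\otimes\mathbb K$, where $x$ and $y$ are even of length $n$ and $\xi$ is odd of length $N$. Let $G$ be the group of even block matrices, with ordinary matrix multiplication, that preserve
\[
x^*y'-y^*x'+\xi^\dagger\xi'.
\]
This gives $OSp(N|2n)$, $U(n,n|N)$ and $OSp(4n^*|2N)$, respectively, with the signature of $\eta$. Let $SL(2,\R)$ act on $(x,y)$. Then
\[
\g_2\oplus\g_1=\left\{\begin{pmatrix}0&\theta^\dagger&X\\0&0&\theta\\0&0&0\end{pmatrix}:X=X^*\right\},\qquad
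L=\{\diag(a,k,(a^*)^{-1})\},
\]
with $a\in GL(n,\mathbb K)$ and $k$ an isometry of $\eta$. The subgroup $K$ is given by $a^*a=1$, and $\Omega$ is the cone of positive definite Hermitian matrices. So (A1) is clear, and (A2) is the polar decomposition. For (A3) take the real part of $\str(XY)$, where $\str$ is the trace of the two outer blocks minus that of the middle block.

\medskip
\noindent{\bf Rank one.} Suppose that the even part of $\g$ is $\mathfrak{sl}_2(\R)\oplus\mathfrak r$, and that the odd part is a sum of two-dimensional $\mathfrak{sl}_2$-modules. Let $G$ have body $SL(2,\R)\times R$, where $R$ has Lie algebra $\mathfrak r$. Then $K=\{\pm1\}\times R$, $L=\R_+\times K$ and $\Omega=\R_+E$, so (A1) and (A2) hold.

This covers the split real forms of $D(2,1;\alpha)$ for real $\alpha\neq0,-1$, of $G(3)$ and of $F(4)$, with $R$ simply connected. It also covers $\mathfrak{psu}(1,1|2)$. All of these have a form as in (A3); see \cite{Kac77}. The group of \cite{PZ} is the case $R=1$. The group of \cite{IPZ} has Lie superalgebra $\mathfrak{osp}(1,1|2)$, and its $K$ has four components. This accounts for the two spin structures that appear there.

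\section*{Appendix II. Explicit formulas}
\setcounter{equation}{0}
\renewcommand{\theequation}{II.\arabic{equation}}

We keep the notation of Theorem \ref{thm:ptolemy}.

\medskip
\noindent{\bf The classical series.} Here $[\theta,[E^-,\theta]]=\diag(-\theta^\dagger\theta,\,2\theta\theta^\dagger,\,-\theta^\dagger\theta)$. Put $V=\frac12\theta^\dagger\theta$ and $V'=\frac12\theta\theta^\dagger$. The computation of Lemma \ref{lem:diag}, done with blocks, gives
\begin{equation}\label{eq:blocks}
\Phi_\theta(\phi)=\diag\big(\phi(V),\ \phi(-V')\phi(V')^{-1},\ \phi(-V)^{-1}\big).
\end{equation}
Let $\Lambda_{ij}$ be the upper left block of $\lambda_{ij}$, so that $\Lambda_{ji}=-\Lambda_{ij}^*$. For a triangle with $u(A_1;A_2,A_3)=\exp(X+\xi)$, equation \eqref{eq:triangle} becomes
\[
\Lambda_{23}=\Lambda_{12}^*\big(X-\tfrac12\xi^\dagger\xi\big)\Lambda_{31}^* .
\]
The bracket $[\xi',\xi]$ has block $\xi'^\dagger\xi-\xi^\dagger\xi'$. So the matrix $X-\frac12\xi^\dagger\xi$ for the triangle $124$ is the sum of those for $123$ and $134$, minus $\xi^\dagger\xi'$. Therefore
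\begin{equation}
\Lambda_{24}=\Lambda_{23}\Lambda_{13}^{-1}\Lambda_{14}+\Lambda_{21}\Lambda_{31}^{-1}\Lambda_{34}-\Lambda_{21}\,\xi^\dagger\xi'\,\Lambda_{14}.
\end{equation}
For $\mathbb K=\R$ and $N=0$ this is the Ptolemy relation of \cite{AGRW}.

\medskip
\noindent{\bf Rank one.} Let $\dim\g_2=1$. Then $L_+$ is central in $L$, and we identify $\exp(tH)$ with the number $e^t$. Write $|l|$ for the $L_+$-part of $l$. If $A=gU$ and $B=g'U$, then $(g\cdot E,g'\cdot E)=-|\lambda(A,B)|^2(E,E^-)$. So, up to a constant factor, $|\lambda|$ is the square root of the Minkowski pairing, as in \cite{P,PZ}.

Let $a,b,c,d,e,f$ be the $L_+$-parts of $\lambda_{12},\lambda_{23},\lambda_{34},\lambda_{41},\lambda_{13},\lambda_{24}$. Define a bilinear form $B$ and a quartic form $\mathsf q$ by
\[
[\sigma,\theta]=B(\sigma,\theta)E,\qquad\tfrac14[T\theta,\theta]=\mathsf q(\theta)E .
\]
In the matrix model, $\frac14[T\vartheta,\vartheta]=x^2\mathsf E$, and $\delta$ multiplies $\mathsf E$ by $1-x^2$. Hence $|\delta(\theta)|^2=1-\mathsf q(\theta)$.

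Choose the two standard positions so that $l_1,l_1'\in L_+$, and put
\[
\alpha=\frac{bd}{\sqrt{1-\mathsf q(\theta)}},\qquad\beta=\frac{ac}{\sqrt{1-\mathsf q(\sigma)}},\qquad W=\alpha+\beta+\tfrac12\sqrt{\alpha\beta}\,B(\sigma,\theta).
\]
By \eqref{eq:triangle}, $l_1^{-2}=\alpha/(ade)$ and $l_1'^{-2}=\beta/(ade)$. So $m^{-2}=W/(ade)$, and Theorem \ref{thm:ptolemy} gives
\begin{equation}\label{eq:rankone}
\mu=\frac{\sqrt\alpha\,\theta+\sqrt\beta\,\sigma}{\sqrt W},\qquad ef=W\sqrt{1-\mathsf q(\mu)} .
\end{equation}

\medskip
\noindent{\bf The groups $OSp(N|2)$.} Now $\theta^\dagger\theta=0$, so $\mathsf q=0$. Also $B(\sigma,\theta)=2\sigma^\dagger\theta$. By \eqref{eq:blocks}, $\nu(\theta)$ and $\delta(\theta)$ lie in $K$, and their middle blocks are $\nu=1+\frac13\theta\theta^\dagger$ and $1+\theta\theta^\dagger$. Equation \eqref{eq:rankone} gives the formulas for $ef$ and $\mu$ stated in the introduction. The $K$-parts $O_{ij}$ of the $\lambda$-lengths satisfy $O_{24}=O_{12}^{-1}\delta(\mu)O_{41}^{-1}$.

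To find $\mu'$, choose the frame $A_3$ with $\lambda_{31}\in L_+$. The $K$-parts of $l_3$ and $l_3'$ are then $\nu(\theta)$ and $z\nu(\sigma)^{-1}$. Their inverses send $\theta$ to $\theta$ and $\sigma$ to $-\sigma$, respectively. Applying \eqref{eq:rankone} at the vertex $3$ gives the formula for $\mu'$. For $N=1$ and $\eta=-1$, after the names $\theta$ and $\sigma$ are exchanged, these are the super Ptolemy transformations of \cite{PZ}.

For the two-form we have
\[
R_\theta=\begin{pmatrix}-1&\theta^\dagger&1\\-\theta&\nu&0\\-1&0&0\end{pmatrix},\qquad
\langle R_\theta|R_\theta\rangle=\str(R_\theta\,dR_\theta\wedge dR_\theta)=2\,d\theta^\dagger\wedge d\theta .
\]
The first equality for $\langle R_\theta|R_\theta\rangle$ uses $R_\theta^{-2}=R_\theta$. In the second, all other terms vanish because $\theta^\dagger\theta=0$, $(\theta^\dagger d\theta)\wedge(\theta^\dagger d\theta)=0$ and $\tr(d\nu\wedge d\nu)=0$.

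Let $k_i$ be the middle block of $l_i$, and put $\zeta_i=dk_i\,k_i^{-1}$. The invariant form satisfies $(H,H)=2$ and equals $-\tr$ on the middle block. Moreover $\nu^{-1}d\nu+d\nu\,\nu^{-1}=2\,d\nu$. The sides of the triangle have lengths $a_i=|l_i|\,|l_{i+1}|$, and so $\sum d\log a_i\wedge d\log a_{i+1}=\sum d\log|l_i|\wedge d\log|l_{i+1}|$. Proposition \ref{prop:local}(a) now gives
\begin{equation}\label{eq:formN}
-\tfrac12\,\omega_t=\sum_{i=1}^3d\log a_i\wedge d\log a_{i+1}-d\theta^\dagger\wedge d\theta+\sum_{i=1}^3\tr\Big(\zeta_i\wedge d\nu+\tfrac12\,\nu^{-1}\zeta_i\,\nu\wedge\zeta_{i+1}\Big).
\end{equation}
For $N=1$ the last sum vanishes, and we recover the form of \cite{PZ}, up to conventions of sign and orientation. For $\eta$ of signature $(1,1)$, the matrices $\nu$ and $\zeta_i$ commute, and \eqref{eq:formN} is the $\mathcal N=2$ Weil--Petersson form asked for in \cite{IPZ}.

\end{document}
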